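\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Atp{\mathrm{Atp}}
\def\Aut{\mathrm{Aut}}
\def\Sts{\mathrm{Sts}}

\begin{document}

\title{Universality of cycle structures of autotopisms of\\
Latin squares and automorphisms of Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An autotopism of a Latin square permutes its rows, columns and symbols
while leaving the square unchanged. Stones, Vojt\v{e}chovsk\'y and
Wanless asked which cycle structures autotopisms can have, and Colbourn
and Rosa asked the same about automorphisms of Steiner triple systems.
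We show that both questions encode arbitrary Diophantine problems. When
the set of cycle lengths and the number of cycles of one length are
fixed, the possible numbers of cycles of a second length can form any
recursively enumerable set, up to a constant factor. Deciding whether a
finite set is the set of cycle lengths of a quasigroup automorphism is
equivalent to Hilbert's tenth problem over $\mathbb{Q}$. Recognising the
cycle structures of autotopisms is NP-hard when they are written in
binary. When the permutations are written in full, the problem is
NP-intermediate under the exponential time hypothesis. The number of
cycle structures that occur in orders up to $n$ is
$\exp(n^{\Theta(1/\log\log n)})$.
\end{abstract}

\section{Introduction}

We regard a \emph{Latin square} of order $n$ as a set $L\subseteq[n]^3$
of \emph{entries}, such that any values in two of the three positions
extend to exactly one entry. Here $[n]=\{1,\ldots,n\}$. Writing $xy=z$
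for $(x,y,z)\in L$ identifies Latin squares with finite
\emph{quasigroups}. A triple $\theta=(\alpha,\beta,\gamma)$ of
permutations of $[n]$ is an \emph{autotopism} of $L$ if its
coordinatewise action preserves $L$. If $(\alpha,\alpha,\alpha)$ is an
autotopism then $\alpha$ is an \emph{automorphism}.

A \emph{Steiner triple system} is a family of $3$-subsets of a set in
which every pair of points lies exactly once. It defines a quasigroup
with the same automorphisms, in which $xx=x$ and $xy$ is the third point
of the triple through $x$ and $y$.

Let $\Atp(n)$, $\Aut(n)$ and $\Sts(n)$ be the sets of all autotopisms of
Latin squares, automorphisms of quasigroups, and automorphisms of Steiner
triple systems of order $n$, respectively. The central question of
\cite{SVW} is
\begin{equation}\label{Q}
\textit{``Which isotopisms are autotopisms of Latin squares?''}\tag{Q}
\end{equation}
In other words, it asks for a description of $\Atp(n)$. The corresponding
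question for $\Sts(n)$ appears in \cite[Section 7.4]{CR}. In this paper
we show how complicated the answers must be.

\subsection{Overview}

Section~\ref{S:cycle} recalls two necessary conditions. In
Section~\ref{S:block} we show that a purely numerical block diagram
suffices to build a Steiner triple system with a prescribed automorphism,
provided that the cycles are numerous and their lengths are $1$ modulo
$6$. Section~\ref{S:template} contains the main construction. It turns a
graph, called a template, into a set of cycle lengths whose block
diagrams solve prescribed equations on that graph. A solution yields a
Steiner triple system, while any quasigroup yields a solution. Our
hardness and undecidability results therefore hold for every class of
quasigroups that contains the Steiner triple systems, except that the
converse reduction in Theorem~\ref{T:rational} is for all quasigroups.

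In Theorem~\ref{T:re} we show that every recursively enumerable set
arises, up to a constant factor, as the set of possible values of one
cycle multiplicity. Hence there is a single finite set of cycle lengths
for which no algorithm can tell whether two given multiplicities can
occur together. In Theorem~\ref{T:rational} we show that deciding which
sets of cycle lengths occur is equivalent to deciding which polynomials
have rational zeros. These results are unconditional.

In Section~\ref{S:complex} we turn to \eqref{Q} itself.
Theorem~\ref{T:complex} shows that it is NP-hard for cycle structures
written in binary. For permutations written in full it lies in NP, and
under the exponential time hypothesis it is neither in P nor NP-hard.
More precisely, it then cannot be solved in time
$\exp(n^{\delta/\log\log n})$ for some $\delta>0$.
Theorem~\ref{T:count} shows that a complete table of answers has size of
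this same form. We end with two open problems.

\subsection{Motivation and literature review}

Earlier work on \eqref{Q} has mostly treated small orders or few cycles.
Wanless \cite{W} dealt with automorphisms having one nontrivial cycle,
and Falc\'on \cite{F} found $\Atp(n)$ for $n\le11$. Stones,
Vojt\v{e}chovsk\'y and Wanless \cite{SVW} reached $n\le17$. They also
classified the automorphisms with at most three nontrivial cycles, and
those whose nontrivial cycles have equal length. Kerby and Smith
\cite{KS} obtained a parity obstruction by topological means, and Mendis
and Wanless \cite{MW} studied the analogous question for
autoparatopisms. For Steiner triple systems, particular cycle structures
have been settled one family at a time; see \cite{P,PR,HH,CR}.

The three questions at the end of \cite{SVW} were answered by McKay,
Wanless and Zhang \cite{MWZ}. Their quadratic bound on the order of an
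autotopism (see also \cite{BS}) is the reason that \eqref{Q} is not
expected to be NP-hard for permutations written in full.

In all these classifications the conditions are short lists of
inequalities and divisibility relations. In \cite{SVW} a few such
conditions account for all but a handful of the cycle structures with
$n\le17$. It is natural to hope for a similar list in general. Our
results show that, under standard hypotheses, no general criterion can be
checked in polynomial time.

Several of our tools are borrowed. Splitting classes by edge-colouring is
Hilton's technique for outline Latin squares \cite{Hi}, which we apply to
orbits. The inflation in Theorem~\ref{T:sts} is in the spirit of Wilson's
block spreading \cite{Wi1}. Triangles were used to encode computation by
Holyer \cite{Ho}, and by Colbourn \cite{C} in proving that completing a
partial Latin square is NP-complete. De Loera and Onn \cite{DO} proved a
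related universality theorem for three-way transportation problems. In
those problems the input may specify individual cells or line sums. Here
it consists only of cycle lengths and multiplicities, and the main task
is to make these specify a graph.

\section{Cycle structure}\label{S:cycle}

Membership of $\Atp(n)$, $\Aut(n)$ and $\Sts(n)$ depends only on cycle
structure \cite[Section 2]{SVW}. We usually describe the cycle structure
of a permutation by the number $M_a$ of \emph{points} in its cycles of
length $a$, for each $a$. A triple $(a,b,c)$ of positive integers is
\emph{admissible} if $\lcm(a,b)=\lcm(a,c)=\lcm(b,c)$.

\begin{lemm}[{\cite[Lemma 3.6]{SVW}}]\label{L:lcm}
Let $(\alpha,\beta,\gamma)$ be an autotopism of $L$ and let
$(x,y,z)\in L$. Then the lengths of the cycles of $\alpha,\beta,\gamma$
through $x,y,z$, respectively, form an admissible triple.
\end{lemm}

\begin{theo}[\cite{MWZ}]\label{T:mwz}
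Every element of $\Atp(n)$ has order at most $n^2$.
\end{theo}

Let $F(n)$ be the number of cycle structures of autotopisms of Latin
squares of order at most $n$.

\begin{corol}\label{C:upper}
$F(n)\le\exp(n^{O(1/\log\log n)})$.
\end{corol}

\begin{proof}
There are at most $n^2$ choices for the order of the autotopism. By the
divisor bound \cite[Theorem 317]{HW}, this order has at most
$n^{O(1/\log\log n)}$ divisors. For each divisor and each of the three
permutations there are at most $n+1$ choices for the number of cycles of
that length.
\end{proof}

\section{Block diagrams}\label{S:block}

Let $\Lambda$ be a finite set of divisors of an integer $N$, and let
$k_a$ be a positive integer for each $a\in\Lambda$. Put
$Q_a=\Z_a\times[k_a]$, let $Q$ be the disjoint union of these sets, and
let $\alpha$ add $1$ to the first coordinate of each point of $Q$.

The group $\Z_N$ acts on $\Z_a\times\Z_b$ and on
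$\Z_a\times\Z_b\times\Z_c$ by simultaneous translation. We call the
orbits \emph{pair orbits} and \emph{triple orbits}. The orbit of $(i,j)$
is determined by its \emph{label} $i-j$ modulo $\gcd(a,b)$. Suppose that
$(a,b,c)$ is admissible. Then each of the three projections maps a triple
orbit bijectively onto a pair orbit, which it is said to \emph{cover}.
Each pair orbit in $\Z_a\times\Z_b$ is covered by exactly $c$ triple
orbits.

\begin{lemm}\label{L:split}
Let $P$ be either $\Lambda^2$ or the set of ordered pairs of distinct
elements of $\Lambda$. Let $\mathcal O$ be a multiset of triple orbits
belonging to admissible triples whose three pairs lie in $P$. Suppose
that, for any two positions and any $(a,b)\in P$, every pair orbit in
$\Z_a\times\Z_b$ is covered $k_ak_b$ times in those positions.

Then there is an $\alpha$-invariant set $\mathcal T\subseteq Q^3$ in
which, for any two positions and any $(a,b)\in P$, every pair from
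$Q_a\times Q_b$ occurs exactly once. It meets $Q_a\times Q_b\times Q_c$
only if $\mathcal O$ contains an orbit belonging to $(a,b,c)$.
\end{lemm}

\begin{proof}
A \emph{class} is a copy of some $\Z_a$ with a positive integer weight.
Initially each position has one class $\Z_a$ of weight $k_a$ for each
$a$. We replace the classes by classes of weight $1$, preserving the
following property. A pair orbit between classes of weights $k$ and $k'$
in different positions is covered $kk'$ times, whenever their lengths
form a pair in $P$.

Take a class $X$ of weight $k$, say in the first position. Form a
bipartite multigraph whose vertices on one side are the covered pair
orbits between $X$ and the second position, and on the other side those
between $X$ and the third. Its edges are the triple orbits through $X$. A
vertex involving a class of weight $k'$ has degree $kk'$. Split it into
$k'$ vertices of degree $k$. By K\"onig's theorem the resulting graph has
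a proper $k$-edge-colouring. Replace $X$ by $k$ copies of weight $1$, and
move each triple orbit to the copy indexed by its colour. The property is
preserved.

When all weights are $1$, identify the classes in each position with the
cycles of $\alpha$, and let $\mathcal T$ be the union of the triple
orbits.
\end{proof}

The numbers $x_t$ in the next theorem form a block diagram in the sense
of \cite{SVW}, symmetrised and with cycles of equal length merged.
Throughout the paper we put
\[
s=6^{17}.
\]

\begin{theo}[Steiner triple systems from block diagrams]\label{T:sts}
Suppose that every $a\in\Lambda$ satisfies $a>1$ and $a\equiv1\pmod6$.
For $a\in\Lambda$ let $M_a\ge16N^3$ be a multiple of $N$. For each
admissible $3$-subset $t$ of $\Lambda$ let $x_t\ge0$ be a multiple of
$N$. Suppose that
\[
\sum_{t\supset\{a,b\}}x_t=M_aM_b
\]
for all distinct $a,b\in\Lambda$, with at most $8$ nonzero terms in each
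sum. Then some Steiner triple system has an automorphism with one fixed
point, $sM_a$ points in $a$-cycles for each $a\in\Lambda$, and no other
points.
\end{theo}

\begin{proof}
Put $k_a=M_a/a\ge16N^2$.

\textit{Step I}: choosing triple orbits. For $t=\{a,b,c\}$ let
$X_t=x_t/\lcm(a,b)$, and let $\Omega_t$ be the set of triple orbits in
$\Z_a\times\Z_b\times\Z_c$, so that $|\Omega_t|\le N^2$. Write
$X_t=u_t|\Omega_t|+r_t$ with $0\le r_t<|\Omega_t|$. Take each member of
$\Omega_t$ exactly $u_t$ times, and take the orbit of $(0,0,0)$ a further
$r_t$ times.

Fix distinct $a,b$ and let $g=\gcd(a,b)$. The numbers $X_t$ with
$t\supset\{a,b\}$ sum to $k_ak_bg$. Apart from the $r_t$ extra orbits,
all $g$ labels are covered equally often. Hence the corresponding $r_t$
sum to $\rho g$ for some integer $\rho$, where $0\le\rho g<8N^2$. Every
nonzero label is covered $k_ak_b-\rho$ times, and the label $0$ is
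covered $k_ak_b+\rho(g-1)$ times.

Choose $t=\{a,b,c\}$ with $X_t$ largest. Then $X_t\ge32N^4$, so
$u_t\ge32N^2$. For each $h=1,\ldots,(g-1)/2$, perform $\rho$ times the
replacement of orbits
\[
(0,0,0),\ (h,h,0)\quad\longrightarrow\quad(h,0,0),\ (0,h,0).
\]
This does not change the pair orbits covered in $\Z_a\times\Z_c$ or
$\Z_b\times\Z_c$. In $\Z_a\times\Z_b$ it exchanges two labels $0$ for the
labels $h$ and $-h$. Afterwards every label is covered $k_ak_b$ times. Do
this for every pair $\{a,b\}$. Fewer than $24N^2$ orbits are removed from
any one $t$, so all the replacements are possible.

Now take each chosen orbit with its coordinates in all six orders, and
apply Lemma~\ref{L:split} with $P$ the set of pairs of distinct lengths.
We obtain an $\alpha$-invariant set $\mathcal T\subseteq Q^3$.

\textit{Step II}: passing to unordered triples. Let $x\in Q_a$ and
$y\in Q_b$ with $a<b$. Exactly six members of $\mathcal T$ contain both
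points, one for each choice of their positions. Fix a bijection from the
six choices to $\Z_6$. It gives each of these six triples a
\emph{colour at} $\{x,y\}$.

Assign an index in $[17]$ to every $2$-subset of $\Lambda$, so that the
three pairs in any $t$ with $x_t>0$ have distinct indices. This can be
done greedily, since each pair conflicts with at most $16$ others.

Let $(x,y,z)\in\mathcal T$. Let $i,j,k$ be the indices of the pairs of
lengths belonging to $\{x,y\}$, $\{y,z\}$, $\{x,z\}$, and let
$c_1,c_2,c_3$ be the colours of the triple at these pairs. On the set
$Q\times\Z_6^{17}$ take all triples $\{(x,\xi),(y,\eta),(z,\zeta)\}$ such
that
\[
\xi_i+\eta_i=c_1,\qquad \eta_j+\zeta_j=c_2,\qquad
\xi_k+\zeta_k=c_3,\qquad \zeta_i+\xi_j+\eta_k=0,
\]
and $\xi_l+\eta_l+\zeta_l=0$ for $l\notin\{i,j,k\}$. Any $\xi,\eta$ with
$\xi_i+\eta_i=c_1$ extend to exactly one solution, and similarly for the
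other two pairs. The six members of $\mathcal T$ through $\{x,y\}$ have
distinct colours there. So every pair of points from different sets
$Q_a\times\Z_6^{17}$ lies in exactly one of the new triples. These
triples are invariant under $\alpha\times\mathrm{id}$.

\textit{Step III}: filling the holes. Add a fixed point $\infty$, and
write $Q_a\times\Z_6^{17}=\Z_a\times Y$. Since $6$ divides $|Y|$, there is
a Steiner triple system on $Y\cup\{\infty\}$. Since $a\equiv1\pmod6$,
there is a translation-invariant Steiner triple system $\mathcal C$ on
$\Z_a$, by Peltesohn's theorem \cite{P}.

For each triple $\{y,y',y''\}\subseteq Y$ of the first system, in some
fixed order, take the triples $\{(i,y),(i',y'),(i'',y'')\}$ with
$i+i'=2i''$. For each triple $\{\infty,y,y'\}$, take the triples
$\{\infty,(i,y),(i,y')\}$. Also, above each triple of $\mathcal C$, take
the four triples in $\Z_a\times\{y,y'\}$ that use $y'$ an even number of
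times. This gives an invariant Steiner triple system on
$(\Z_a\times Y)\cup\{\infty\}$. Doing so for every $a$ completes the
construction.
\end{proof}

\section{Templates}\label{S:template}

\subsection{Templates and weightings}

Let $\Gamma$ be a graph on a set $S\subseteq\{0,1\}^D$, where $D\ge2$,
with each edge marked \emph{tight} or \emph{loose}. A \emph{step} is a
vector $b-a$ such that $ab$ is an edge. Put $\Delta=200$. We call
$\Gamma$ a \emph{template of dimension} $D$ if
\begin{enumerate}
\item[(T1)] every edge lies in at most three triangles;
\item[(T2)] every step has at most four nonzero coordinates, and every
  coordinate is nonzero in at most $\Delta$ distinct steps;
\item[(T3)] if $a,b\in S$ and $b-a$ is a step, then $ab$ is an edge.
\end{enumerate}
A \emph{weighting} of $\Gamma$ gives each vertex $a$ a \emph{size}
$M_a>0$ and each triangle $t$ a weight $x_t\ge0$, so that
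\begin{equation}\label{E:weight}
\sum_{t\supset\{a,b\}}x_t\le M_aM_b
\end{equation}
for every edge $ab$, with equality when $ab$ is tight.

\subsection{Cycle lengths from a template}

By Wilson's theorem \cite{Wi2} there is a constant $v_0$ such that, for
all $v\ge v_0$, a $v$-set has a family of blocks of sizes $5$, $6$ and
$7$ containing each pair exactly once. Put $\kappa=5+20\Delta$, and fix
once and for all a prime
\[
q>\max\{\kappa\Delta,\ v_0+9+2\Delta\}.
\]

Let $\Gamma$ be a template, and regard $S$ as a subset of $V=\F_q^D$. A
nonzero vector is \emph{open} if it is a scalar multiple of a step. Two
points are \emph{joined} if their difference is open. Nonzero vectors
with entries $0,\pm1$ can be proportional only by a factor $\pm1$. So, by
(T3), two points of $S$ are joined if and only if they are adjacent. No
affine line contains three points of $S$, as one sees from a coordinate
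that varies along the line.

Delete from $V$ every point outside $S$ that is joined to both ends of
some tight edge, and let $A$ be the set of remaining points. A line
through both ends of a tight edge is a \emph{tight line}.

\begin{lemm}\label{L:lines}
If $ab$ is tight, then the points of $A$ joined to both $a$ and $b$ are
the third vertices of the triangles of $\Gamma$ on $ab$. A tight line
contains exactly two points of $A$, and every other line contains at
least $v_0$.
\end{lemm}

\begin{proof}
The first two claims follow from the preceding remarks.

Let $B=\{-2,-1,-\frac12,0,\frac12,1,\frac32,2,3\}\subseteq\F_q$. Suppose
that $c$ is deleted because of the tight edge $ab$, and is not on the
line $ab$. Then $c=a+\lambda u=b+\mu u'$ for linearly independent steps
$u,u'$. Apply Cramer's rule to two coordinates of $b-a=\lambda u-\mu u'$.
This gives $\lambda\in\{\pm1,\pm2,\pm\frac12\}$, so all coordinates of
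$c$ lie in $B$.

Now take a line that is not tight. Let $z$ be its direction, and choose
$i$ with $z_i\ne0$. At most $9$ of its points have $i$th coordinate in
$B$. Any other deleted point $c$ on it lies on a tight line $ab$ whose
step $u=b-a$ has $u_i\ne0$. There are at most $\Delta$ such steps, and we
claim that each accounts for at most two points $c$.

If $z_j\ne0$ for some $j\notin\supp u$, the claim holds because
$c_j\in\{0,1\}$. Otherwise our line determines $a$ outside $\supp u$,
while $u$ determines $a$ on $\supp u$. Then there is only one possible
tight line, and it meets our line at most once. Thus at most $9+2\Delta$
points of the line are deleted.
\end{proof}

\begin{lemm}\label{L:func}
There is an absolute integer constant $c_1$ with the following property.
In time $q^{O(D)}$ one can find $d=c_1D$ linear functionals
$f_1,\ldots,f_d$ that span the dual of $V$, such that a nonzero vector
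$w$ is open if and only if $f_i(w)\ne0$ for all $i$.
\end{lemm}

\begin{proof}
Call a functional \emph{good} if it vanishes on no step. Good functionals
exist, since we can choose the coefficients in turn, avoiding at most
$\Delta$ values each time. Similarly, any one coefficient of a good
functional can be changed so that it remains good. Hence the good
functionals span the dual of $V$.

Let $w\ne0$ be a vector that is not open. Choose $I\subseteq\supp w$ with
$|I|=\min\{5,|\supp w|\}$. Let $Z$ be the union of $I$ and the supports
of all steps whose support meets $I$, so that $|Z|\le\kappa$. Given a
good $f$, choose $f'$ uniformly among the functionals that have the same
coefficients as $f$ outside $Z$ and satisfy $f'(w)=0$.

Let $u$ be a step whose support meets $Z$. Then $u|_Z$ is not a multiple
of $w|_Z$. Indeed, if it were, then $I\subseteq\supp u$. This would give
$\supp u\subseteq Z$ and $|I|\le4$, whence $I=\supp w$ and $u$ would be a
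multiple of $w$. Therefore $f'(u)$ is uniformly distributed on $\F_q$.
There are at most $\kappa\Delta<q$ such steps, and $f'$ agrees with $f$
on all other steps. So some choice of $f'$ is good.

It follows that at least a proportion $q^{-\kappa}$ of the good
functionals vanish on $w$. Greedily choosing
$\lceil q^{\kappa}D\ln q\rceil$ good functionals, we can therefore ensure
that each such $w$ is annihilated by one of them. Add a basis consisting
of good functionals, and repeat functionals until there are $c_1D$.
\end{proof}

Index the first $qd$ primes congruent to $1$ modulo $6$ as
$p_{i,\lambda}$, where $i\in[d]$ and $\lambda\in\F_q$. Let $N$ be their
product, and put
\[
U=840N^3,\qquad \ell(x)=N\Big/\prod_{i=1}^dp_{i,f_i(x)}\quad(x\in A).
\]
The numbers $N$ and $U$ depend only on $D$. By the prime number theorem
for arithmetic progressions,
\begin{equation}\label{E:size}
\log U=O(D\log D).
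\end{equation}
The lengths $\ell(x)$ are distinct, because the $f_i$ span the dual of
$V$. They lie strictly between $1$ and $N$ and are congruent to $1$
modulo $6$. Moreover
\[
\lcm(\ell(x),\ell(y))=N\Big/\prod_{i:\,f_i(x)=f_i(y)}p_{i,f_i(x)}.
\]
So this least common multiple is $N$ exactly when $x$ and $y$ are joined.
It also follows that three collinear points have admissible lengths, as
do the vertices of a triangle of $\Gamma$. Put
$\Lambda_\Gamma=\{1\}\cup\{\ell(x):x\in A\}$.

\subsection{Realising a template}

\begin{theo}[Automorphisms from templates]\label{T:real}
Let $\Gamma$ be a template.
\begin{enumerate}
\item[(i)] Suppose that a quasigroup has an automorphism whose set of
  cycle lengths is $\Lambda_\Gamma$, with $M_a$ points in
  $\ell(a)$-cycles for $a\in S$. Then $\Gamma$ has a weighting with sizes
  $M_a$ in which every $x_t$ is a multiple of $N/6$.
\item[(ii)] Suppose that $\Gamma$ has a weighting in which every $M_a$ is
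  a multiple of $U$ and every $x_t$ is a multiple of $840N$. Let
  $M\ge\max_aM_a$ be a multiple of $U$, and put $M_x=M$ for
  $x\in A\setminus S$. Then some Steiner triple system has an
  automorphism with one fixed point, $sM_x$ points in $\ell(x)$-cycles
  for each $x\in A$, and no other points.
\end{enumerate}
\end{theo}

\begin{proof}
(i) For a triangle $t=\{a,b,c\}$, let $6x_t$ be the number of entries
whose coordinates lie in cycles of lengths $\ell(a),\ell(b),\ell(c)$, in
some order. These entries form orbits of size $N$, so $N$ divides $6x_t$.

Let $ab$ be an edge. There are $6M_aM_b$ ways to place a point of an
$\ell(a)$-cycle and a point of an $\ell(b)$-cycle in two of the three
positions. Each extends to one entry, which gives \eqref{E:weight}. By
Lemma~\ref{L:lcm}, the cycle length $\ell$ of the third coordinate
satisfies $\lcm(\ell,\ell(a))=\lcm(\ell,\ell(b))=N$. Thus $\ell\ne1$, and
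$\ell=\ell(c)$ for some $c\in A$ joined to both $a$ and $b$. If $ab$ is
tight then $\{a,b,c\}$ is a triangle of $\Gamma$ by Lemma~\ref{L:lines},
so equality holds.

(ii) We extend the weights to a block diagram on $A$. For each line that
is not tight, cover the pairs of its points in $A$ by blocks of sizes
$5$, $6$ and $7$, as Lemma~\ref{L:lines} permits. Every pair of points of
$A$ is now either a tight edge or contained in exactly one block.

Consider a block with two points $a,b$ of $S$ and $r$ other points. Let
$\rho=M_aM_b-\sum_tx_t$, where $t$ runs over the triangles of $\Gamma$ on
$ab$, if any. With $c,c',c''$ ranging over the $r$ other points, assign
the weights
\begin{align*}
x_{abc}&=\frac{\rho}{r}, &
x_{acc'}&=\frac{M_aM-\rho/r}{r-1},\\
x_{bcc'}&=\frac{M_bM-\rho/r}{r-1}, &
x_{cc'c''}&=\frac{M^2-x_{acc'}-x_{bcc'}}{r-2}.
\end{align*}
If the block has fewer than two points of $S$, use the same formulas with
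$\rho=0$ and with each missing point given size $0$.

In every case $3\le r\le7$ and $0\le\rho\le M_aM_b$, so the weights are
nonnegative. They are multiples of $N$, since $r(r-1)(r-2)$ divides
$840$. The total weight on each pair $\{x,y\}\subseteq A$ is now
$M_xM_y$. Each pair lies in at most three triangles of $\Gamma$ and at
most five triples from its block, and all these triples have admissible
lengths. Theorem~\ref{T:sts} completes the proof.
\end{proof}

\section{Automorphisms with prescribed cycle lengths}\label{S:dioph}

In this section the sizes are the unknowns. An \emph{elementary system}
has variables $y_0,y_1,\ldots$ and finitely many equations, each of the
form $y+y'=y''$ or $yy'=y_0y''$.

\begin{lemm}\label{L:elem}
From an elementary system with $r$ variables and equations in total, one
can construct a template of dimension $O(r)$, with a vertex $a(y)$ for
each variable $y$, such that the following hold.
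\begin{enumerate}
\item[(i)] In every weighting, the values $y=M_{a(y)}$ solve the system.
\item[(ii)] Given a solution in positive integers with $y\ge y_0$ for all
  $y$, there is a weighting with $M_{a(y)}=Uy$ in which all sizes are
  multiples of $U$ and all weights are multiples of $U^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use a separate small graph for each equation, with vertices labelled
by variables.

For $y+y'=y''$, take vertices $h,a,b,c$ labelled $y_0,y,y',y''$, with
tight edges $ha,hb,hc$ and loose edges $ac,bc$. The tight edges force
\[
x_{hac}=M_hM_a,\qquad x_{hbc}=M_hM_b,\qquad M_a+M_b=M_c.
\]
Conversely, if $M_a+M_b=M_c$ and $M_h\le M_c$, these values form a
weighting.

For $yy'=y_0y''$, introduce new variables $w,w',w''$ and the equations
$w'+y_0=w$ and $w''+y'=w$, which are treated as above. Take vertices
$0,1,2,3,4$ labelled $w',y'',w,y,w''$. Make the edges $\{i,i+1\}$ tight
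and the edges $\{i,i+2\}$ loose. The tight edges force
\[
x_{012}=M_0M_1,\qquad x_{234}=M_3M_4,\qquad
x_{123}=M_1(M_2-M_0)=M_3(M_2-M_4).
\]
When sizes agree with labels, the last equality reads $y''y_0=yy'$, and
the loose edges require only $y''\le w$, $y\le w$ and $y_0\le y$. For
(ii) we may therefore take $w=y+y'+y''$.

It remains to make vertices with the same label have the same size. If
all three edges of a triangle are tight and lie in no other triangle,
then its vertices have a common size $M$, and its weight is $M^2$. List
the vertices with a given label. Connect consecutive ones by a chain of
three such triangles, each meeting the next in one vertex, using new
vertices. This creates no further triangles. Let $a(y)$ be any vertex
labelled $y$, adding an isolated vertex if there is none.

The graph has $O(r)$ vertices and maximum degree at most $8$, and
satisfies (T1). Represent its vertices by distinct unit vectors. Then
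(T2) and (T3) hold.
\end{proof}

\begin{theo}[Cycle multiplicities are universal]\label{T:re}
Let $E$ be a recursively enumerable set of positive integers. There are a
finite set $\Lambda$, distinct lengths $\ell_0,\ell_1\in\Lambda$ and
positive integers $m_0,c$ such that the following are equivalent for
every positive integer $m$.
\begin{enumerate}
\item[(a)] $m=ce$ for some $e\in E$.
\item[(b)] Some Steiner triple system has an automorphism whose set of
  cycle lengths is $\Lambda$, with exactly $m_0$ cycles of length
  $\ell_0$ and exactly $m$ cycles of length $\ell_1$.
\item[(c)] Some finite quasigroup has such an automorphism.
\end{enumerate}
\end{theo}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there are
polynomials $P,P'$ with positive integer coefficients such that $E$ is
the set of values of $y_1$ in the positive integer solutions of
\begin{equation}\label{E:dioph}
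1+P(y_1,\ldots,y_k)=1+P'(y_1,\ldots,y_k).
\end{equation}
Evaluate both sides by additions and multiplications, with a new variable
for each intermediate value and a common variable for the two results.
This gives an elementary system which, for $y_0=1$, is equivalent to
\eqref{E:dioph}. For each $i\in[k]$ add $j$ further equations that
compute $y_i^2,y_i^4,\ldots,y_i^{2^j}$.

Let $\Gamma$ be the template from Lemma~\ref{L:elem}. Its dimension is
$O(j)$, with a constant depending on $P$ and $P'$. By \eqref{E:size} we
can choose $j$ so that
\[
2^{2^j}>sU.
\]
Put $\Lambda=\Lambda_\Gamma$, $\ell_0=\ell(a(y_0))$,
$\ell_1=\ell(a(y_1))$, $m_0=sU/\ell_0$ and $c=sU/\ell_1$.

Then (a) implies (b) by Lemma~\ref{L:elem}(ii) and
Theorem~\ref{T:real}(ii), and clearly (b) implies (c). Assume (c). By
Theorem~\ref{T:real}(i) and Lemma~\ref{L:elem}(i), the numbers
$y=M_{a(y)}/(sU)$ solve the elementary system, with $y_0=1$ and
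$y_1=m/c$. Each has denominator dividing $sU$. If $y_i$ were not an
integer, for some $i\in[k]$, then $y_i^{2^j}$ would have denominator at
least $2^{2^j}>sU$. So $y_1,\ldots,y_k$ are positive integers satisfying
\eqref{E:dioph}, and $m/c\in E$.
\end{proof}

Taking $E$ to be non-recursive gives the following.

\begin{corol}
There are fixed $\Lambda,\ell_0,\ell_1,m_0$ for which no algorithm can
decide, given $m$, whether condition (b) or (c) holds. Consequently no
computable function of $m$ bounds the least order of an example, when one
exists.
\end{corol}

If no multiplicity is prescribed, the problem is homogeneous.

\begin{theo}[Sets of cycle lengths]\label{T:rational}
Each of the following problems is computably reducible to the other.
\begin{enumerate}
\item[(a)] Given a finite set $\Lambda$, is it the set of cycle lengths
  of an automorphism of a finite quasigroup?
\item[(b)] Given a polynomial with integer coefficients, does it have a
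  rational zero?
\end{enumerate}
Problem (b) also reduces to the version of (a) for Steiner triple
systems.
\end{theo}

\begin{proof}
In (b), write each variable as the difference of two new ones and move
the negative terms across. We obtain an equation \eqref{E:dioph}. If the
polynomial has a rational zero, this equation has a rational solution
with all $y_i\ge1$. Otherwise it has no rational solution.

Form the elementary system and its template $\Gamma$, without the
repeated squarings. A solution with all $y_i\ge1$ can be scaled to an
integer solution with $y\ge y_0$ for every variable $y$. Then
$\Lambda_\Gamma$ occurs for a Steiner triple system, by
Lemma~\ref{L:elem}(ii) and Theorem~\ref{T:real}(ii). If $\Lambda_\Gamma$
occurs for any quasigroup, parts (i) of the same results give a rational
solution.

For the other reduction, we claim that $\Lambda$ occurs if and only if
there are rationals $M_a>0$, and rationals $x_{abc}\ge0$ indexed by the
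admissible triples in $\Lambda^3$, such that for all $a,b\in\Lambda$
\[
\sum_cx_{abc}=\sum_cx_{acb}=\sum_cx_{cab}=M_aM_b.
\]
Necessity follows by counting entries. For sufficiency, multiply the
$M_a$ by an integer $T$ and the $x_{abc}$ by $T^2$, so that all
$k_a=M_a/a$ and all $x_{abc}/(abc)$ are integers. Take every triple orbit
in $\Z_a\times\Z_b\times\Z_c$ exactly $x_{abc}/(abc)$ times. Each pair
orbit is then covered $k_ak_b$ times, and Lemma~\ref{L:split} with
$P=\Lambda^2$ gives a Latin square.

Finally, the sign conditions can be expressed by polynomial equations,
using the four squares theorem and reciprocals. The resulting equations
can be combined into one by summing their squares.
\end{proof}

\section{Recognising autotopisms}\label{S:complex}

We now make all sizes equal, and exploit the integrality of the weights.
It is important that a template of dimension $D$ can have exponentially
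many vertices.

\subsection{Linear equations}

A \emph{ternary system} is a set of equations, each stating that a sum of
one, two or three distinct unknowns equals a parameter $C$. We require
every unknown to occur in at least one and at most three equations.

\begin{lemm}\label{L:wire}
Let $h\ge2$. From a ternary system with at most $2^h$ unknowns and at
most $2^h$ equations, one can construct in time $2^{O(h)}$ a template of
dimension $22h+5$, with a triangle $T_y$ for each unknown $y$, such that
the following holds. The weightings with all sizes equal to $M$
correspond, by $y=x_{T_y}$, to the nonnegative solutions with $C=M^2$.
Every weight then has the form $y$ or $C-y$.
\end{lemm}

\begin{proof}
Give each unknown $y$ a triangle $T_y=\{y^0,y^1,y^2\}$, and each equation
$e$ a tight edge $e^0e^1$. To each occurrence of $y$ in $e$ assign a
\emph{side} $i\in\Z_3$ and a \emph{port} $k\in[3]$. Occurrences of the
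same unknown receive different sides, and occurrences in the same
equation receive different ports.

Put $r=2h+3$. For each occurrence form a \emph{wire} $z_0,\ldots,z_r$,
where
\[
(z_0,z_1)=(y^i,y^{i+1}),\qquad (z_{r-1},z_r)=(e^0,e^1),
\]
and the other vertices are new. Make the edges $z_jz_{j+1}$ tight and the
edges $z_jz_{j+2}$ loose. Unused sides of $T_y$ are loose. The only
triangles are the $T_y$ and the triples of consecutive vertices on a
wire, so (T1) holds.

Along a wire, the tight edges force the weights of successive triangles
to be $C-y,\,y,\,C-y,\ldots$, where $y=x_{T_y}$. Since $r$ is odd, the
last weight is $y$. The condition at $e^0e^1$ is therefore the equation
$e$. Each loose edge lies in one triangle, whose weight is at most $C$.
This proves the stated correspondence.

We next represent the vertices by $(0,1)$-vectors. Give the unknowns
distinct binary words of length $h$, and do the same for the equations.
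Use two \emph{registers}, each having a coordinate for every pair
consisting of a position in $[h]$ and a binary digit. The vertex $y^i$
holds the word of $y$ in the first register and nothing in the second.
The vertices $e^0,e^1$ hold the word of $e$ in the second register and
nothing in the first. For $2\le j\le r-2$, the vertex $z_j$ holds
\begin{itemize}
\item the first $\min\{h,\,2h+2-j\}$ digits of the word of $y$ in the
  first register;
\item the first $\min\{h,\,j-1\}$ digits of the word of $e$ in the
  second.
\end{itemize}
Each vertex also has a $1$ in one further coordinate, its \emph{name}.
There are three names for the vertices $y^0,y^1,y^2$, two for $e^0,e^1$,
and a name $(j,i,k)$ for the vertex $z_j$ of any wire with side $i$ and
port $k$. The dimension is $4h+5+18h$.

The first register of $z_j$ is full for $j\le h+2$, and the second is
full for $j\ge h+1$. A full register and a name determine the vertex, so
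the vectors are distinct. On any edge, one register is full and equal at
both ends, and the other changes by at most two digits. So a step has at
most four nonzero coordinates, and is determined by two names and at most
two digits. A given name is paired with at most $19$ others. A given
register coordinate changes for at most $27$ pairs of names. Allowing for
digits and signs, each coordinate is nonzero in at most $152$ steps,
which gives (T2).

Finally, suppose that $a,b$ are vertices and $b-a=b'-a'$ for an edge
$a'b'$. Then $a,b$ have the same names as $a',b'$. Suppose that the first
register is full and equal at $a'$ and $b'$. The number of digits held
depends only on the name, so the same is true at $a$ and $b$. Hence $a$
and $b$ belong to the same unknown. An unknown and a side determine the
wire, so the names show that $a$ and $b$ are adjacent. For the second
register argue in the same way, using the equation and the port. This
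proves (T3).
\end{proof}

\subsection{The reduction}

We use the following consequence of the PCP theorem \cite{ALMSS} and
parallel repetition \cite{R}. A \emph{label cover instance} is a
bipartite graph with a map $\pi_{uv}:\Sigma\to\Sigma$ on each edge $uv$,
directed from the first part to the second. A labelling of the vertices
by $\Sigma$ \emph{satisfies} $uv$ if $\pi_{uv}$ maps the label of $u$ to
that of $v$. For every constant $\lambda$ there are a finite alphabet
$\Sigma$ and a polynomial-time map from Boolean formulas to such
instances with the following property. If the formula is satisfiable,
some labelling satisfies all edges. If not, every labelling satisfies
less than a proportion $1/\lambda$ of them.

\begin{theo}[Encoding satisfiability]\label{T:sat}
There is a polynomial-time algorithm that maps a Boolean formula of
length $\sigma$ to the cycle structure, written in binary, of a
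permutation $\alpha$ of degree
\[
n\le\sigma^{O(\log\log\sigma)}.
\]
If the formula is satisfiable then $\alpha\in\Sts(n)$. Otherwise
$\alpha\notin\Aut(n)$.
\end{theo}

\begin{proof}
Take $\lambda=5040s^2$, and form the label cover instance. For an integer
$h$ to be chosen, let $N$ and $U$ belong to the dimension $22h+5$, and
put $W=U^2/(840N)$. Introduce an unknown $\omega$, and an unknown
$y_{v,a}$ for each vertex $v$ and each $a\in\Sigma$. Impose
\begin{equation}\label{E:lc}
W\omega=C,\qquad \sum_ay_{v,a}=\omega,\qquad
y_{v,b}=\sum_{a:\,\pi_{uv}(a)=b}y_{u,a},
\end{equation}
for all vertices $v$, edges $uv$ and labels $b$.

We rewrite \eqref{E:lc} as a ternary system, using new unknowns.
\begin{itemize}
\item An equality $y=y'$ becomes $y+z=C$ and $z+y'=C$.
\item An addition $y+y'=y''$ becomes $y+y'+z=C$ and $z+y''=C$.
\item The equation $y=0$ becomes $y+z=C$ and $z=C$.
\end{itemize}
Longer sums are broken into additions. The product $W\omega$ is computed
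by $O(\log W)$ doublings and additions. Replacing each unknown by a chain
of equal copies makes the unknowns in each equation distinct, and ensures
that none occurs more than three times. Every new unknown equals a
partial sum, or $j\omega$ with $0\le j\le W$, or $C$ minus one of these.
So nonnegative solutions of \eqref{E:lc} extend to nonnegative solutions
of the ternary system.

By \eqref{E:size}, this system has size at most
$\sigma^{O(1)}+O(h\log h)$. We can therefore choose $h=O(\log\sigma)$ so
that Lemma~\ref{L:wire} applies. Let $\Gamma$ be the resulting template.
Output the cycle structure with one fixed point and $sU$ points in
$\ell(x)$-cycles for each $x\in A$. This takes time $2^{O(h)}$, and
\[
n=1+sU|A|\le\exp(O(h\log h)).
\]

Suppose that the formula is satisfiable, and fix a labelling that
satisfies all edges. Take $C=U^2$ and $\omega=840N$. Put $y_{v,a}=\omega$
if $a$ is the label of $v$, and $y_{v,a}=0$ otherwise. We obtain a
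weighting in which all sizes are $U$ and all weights are multiples of
$840N$. Hence $\alpha\in\Sts(n)$ by Theorem~\ref{T:real}(ii).

Conversely, suppose that $\alpha\in\Aut(n)$. By Theorem~\ref{T:real}(i),
\eqref{E:lc} has a solution with $C=s^2U^2$ in nonnegative multiples of
$N/6$. In it, $\omega=840s^2N=\lambda N/6$. For each $v$, the numbers
$y_{v,a}/\omega$ therefore form a probability distribution on at most
$\lambda$ labels. Label the vertices independently according to these
distributions. By \eqref{E:lc}, an edge $uv$ is satisfied with
probability
\[
\sum_b(y_{v,b}/\omega)^2\ge1/\lambda.
\]
Some labelling thus satisfies at least a proportion $1/\lambda$ of the
edges, so the formula is satisfiable.
\end{proof}

\subsection{Complexity and enumeration}

The exponential time hypothesis \cite{IP} implies the following weaker
statement, which is all we need.
\begin{enumerate}
\item[(H)] For some $\varepsilon>0$, no algorithm decides the
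  satisfiability of formulas of length $\sigma$ in time
  $O(\exp(\sigma^\varepsilon))$.
\end{enumerate}

\begin{theo}[The complexity of \eqref{Q}]\label{T:complex}
Consider the problem of deciding membership of $\Atp(n)$, of $\Aut(n)$,
or of $\Sts(n)$.
\begin{enumerate}
\item[(i)] If the input lists the cycle lengths and their multiplicities
  in binary, the problem is NP-hard.
\item[(ii)] If the permutations are written in full, the problem is in
  NP. Assuming \textup{(H)}, there is $\delta>0$ such that it cannot be
  solved in time $O(\exp(n^{\delta/\log\log n}))$. In particular it is
  not in P.
\item[(iii)] Assuming \textup{(H)}, the problem in (ii) is not NP-hard
  under polynomial-time many-one reductions.
\end{enumerate}
\end{theo}

\begin{proof}
Since $\Sts(n)\subseteq\Aut(n)$, and $\alpha\in\Aut(n)$ means
$(\alpha,\alpha,\alpha)\in\Atp(n)$, part (i) follows from
Theorem~\ref{T:sat}.

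In (ii), the Latin square or triple system is a certificate. The bound in
Theorem~\ref{T:sat} gives $n^{1/\log\log n}\le\sigma^c$ for some constant
$c$. Writing out $\alpha$ takes time $\sigma^{O(\log\log\sigma)}$. So an
algorithm as in (ii), with $\delta=\varepsilon/(2c)$, would contradict
(H).

For (iii) we use the left-set argument \cite{OW} for Mahaney's theorem
\cite{Mah}. The set of pairs $(\varphi,w)$ such that $\varphi$ has a
satisfying assignment lexicographically at least $w$ is in NP. Suppose
that it reduces to our problem. If $\varphi$ has length $\sigma$, the
instances produced have degree $\sigma^{O(1)}$. By
Corollary~\ref{C:upper}, for large $\sigma$ the positive ones have at
most $K=\lceil\exp(\sigma^{\varepsilon/2})\rceil$ distinct cycle
structures.

We maintain a list of at most $K$ partial assignments of equal length. If
$\varphi$ is satisfiable, the list will contain a prefix of its greatest
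satisfying assignment $w^*$. To proceed, extend each member of the list
by one bit in both ways, and sort the results into increasing order. Pad
each with zeros, apply the reduction, and compute the cycle structure of
the instance obtained. The positive instances form an initial segment of
the list, ending at the prefix of $w^*$. Whenever two members give the
same cycle structure, discard the smaller. Then keep only the first $K$
members. Neither operation removes the prefix of $w^*$.

When the assignments are complete, test them all. This decides
satisfiability in time $(\sigma K)^{O(1)}$, contradicting (H).
\end{proof}

The construction also shows that Corollary~\ref{C:upper} is sharp.

\begin{theo}[The number of cycle structures]\label{T:count}
We have $F(n)=\exp(n^{\Theta(1/\log\log n)})$. The same estimate holds
for the number of cycle structures of automorphisms of Steiner triple
systems of order at most $n$.
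\end{theo}

\begin{proof}
Only the lower bound remains. Take the template with vertex set
$\{0,1\}^D$ and no edges. Any choice of sizes from $\{U,2U\}$ is a
weighting. Theorem~\ref{T:real}(ii), with $M=2U$, then gives $2^{2^D}$
distinct cycle structures of automorphisms of Steiner triple systems,
each of order at most $\exp(O(D\log D))$. Take
$D=\lfloor c\log n/\log\log n\rfloor$ for a small constant $c>0$.
\end{proof}

A table of these cycle structures answers \eqref{Q} by Boolean circuits
of size $\exp(n^{O(1/\log\log n)})$. So the lower bound in
Theorem~\ref{T:complex}(ii) matches this non-uniform upper bound, apart
from the value of the constant.

\section{Concluding remarks}

The constants in our construction are enormous, and the automorphisms it
produces have orders with many prime factors. Our results therefore leave
room for explicit classifications of restricted families, such as those
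in \cite{SVW}.

\begin{prob}
What is the least number of primes dividing $\lcm\Lambda$ for which the
set of values of $m$ in Theorem~\ref{T:re}(c) can be non-recursive?
\end{prob}

Theorem~\ref{T:sts} provides short certificates for certain cycle
structures with large multiplicities. In general, however, a Steiner
triple system can be exponentially larger than the binary description of
its automorphism.

\begin{prob}
Is membership of $\Sts(n)$ in NP when the cycle structure is written in
binary?
\end{prob}

\end{document}
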